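\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}\newcommand{\fl}{\mathfrak l}\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}\newcommand{\vk}{\varkappa}
\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\Std}{\mathrm{Std}}
\newcommand{\ran}{r_{\mathrm{an}}}\newcommand{\ralg}{r_{\mathrm{alg}}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Theta periods and elliptic curves over non-solvable fields]{Theta periods and rational elliptic curves of rank one over non-solvable fields}
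\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that the elliptic curve $X_0(49)$, and each of infinitely many of its quadratic twists, gains a point of infinite order over a positive proportion of the $S_n$-fields of every odd degree $n\ge5$, ordered by height. Over these fields the analytic and algebraic ranks are both one, which gives instances of the equivariant BSD-conjecture in rank $1$ for the standard representation of $S_n$. The same conclusion holds for infinitely many rational elliptic curves over any given totally real $S_n$-field of odd degree satisfying two local conditions. The proof uses a \emph{congruence for Hilbert theta series}, a \emph{determinant formula} for a $2$-adic theta period, and a comparison with \emph{Heegner points}.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Little is known about how the Mordell--Weil group of a rational elliptic curve changes in a non-solvable extension. Fornea and Jin \cite{FJ} considered quintic fields with one real place. Under local hypotheses and a conjecture on Hilbert modular surfaces, they showed that the algebraic rank stays the same whenever the analytic rank does. Their introduction points to a different difficulty, which their method does not address: producing points over such fields.

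Points should be abundant. A root number computation of Fornea \cite{For} shows that the analytic rank grows over a positive proportion of quintic fields, and Lemke Oliver and Thorne \cite{LT} studied the corresponding Goldfeld-type problem in every degree $n$. Geometric constructions reach far fewer fields. For a fixed curve, \cite{LT} gives rank growth over $X^{c_n-\varepsilon}$ fields of discriminant at most $X$, where $c_n\to1/4$. For a fixed field, Rohrlich \cite{Roh97} and Liu--Lorenzini \cite{LL} construct a rational elliptic curve with a new point when $n\le10$.

Over a totally real field of odd degree there is another route. By Zhang's extension \cite{Zha} of the work of Gross--Zagier and Kolyvagin, it is enough to show that the $L$-function has a simple zero. This $L$-function has degree $2n$ over $\Q$, and the known moment estimates do not apply when either the field or a rational twist varies. In this paper we obtain simple zeros in both families by a $2$-adic argument.

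\subsubsection{The standard representation.}
An \emph{$S_n$-field} is a number field $K$ of degree $n$ whose Galois closure has group $S_n$. Then $\Std_K=\mathrm{Ind}_K^\Q\one-\one$ is an irreducible Artin representation, with non-solvable image if $n\ge5$. For a rational elliptic curve $A$ and $?\in\{\mathrm{an},\mathrm{alg}\}$ one has
\[
r_?(A,\Std_K)=r_?(A/K)-r_?(A/\Q).
\]
We say that $A$ \emph{has a simple jump over $K$} if
\[
\ran(A/\Q)=\ralg(A/\Q)=0,\qquad \ran(A/K)=\ralg(A/K)=1,
\]
and the Tate--Shafarevich group of $A_{/K}$ is finite. In that case the equivariant BSD-conjecture holds for $(A,\Std_K)$, with both ranks equal to $1$.

\subsection{Main results}
Let $E=X_0(49)$. It has complex multiplication by the maximal order of $k=\Q(\sqrt{-7})$, with Hecke character $\psi$. We write $E_d$ for its twist by $\Q(\sqrt d)$.

\begin{definition}
A prime $q$ is \emph{admissible} if $q\equiv1\pmod 8$ and its Frobenius acts on $E[4]$ as $-1$. An integer $d\ge1$ is \emph{admissible} if it is a product, possibly empty, of distinct admissible primes, each a square modulo the others.
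\end{definition}

An admissible prime splits in $k$, and $\psi(\mathfrak q)\equiv-1\pmod4$ for $\mathfrak q\mid q$. An example is $137$. We order the polynomials $f=x^n+c_2x^{n-2}+\dots+c_n\in\Z[x]$ by the height $\max_i|c_i|^{1/i}$.

\begin{thmx}\label{A}
Let $n\ge5$ be odd and let $d$ be admissible, for instance $d=1$. For a set of polynomials $f$ of degree $n$ with positive lower density, $K=\Q[x]/(f)$ is a totally real $S_n$-field over which $E_d$ has a simple jump. The number of such fields with discriminant at most $X$ is $\gg X^{1/2+1/n}$.
\end{thmx}

The second theorem fixes the field. Its hypotheses, apart from the Galois group, are purely local.

\begin{definition}
A totally real field $K$ of odd degree $n\ge3$ is \emph{suitable} if
\begin{itemize}
\item[(1)] $2$ is unramified in $K$ and has a prime factor $\p$ of degree one;
\item[(2)] $K\otimes\Q_7$ is the product of $\Q_7(\sqrt7)$ and an unramified algebra.
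\end{itemize}
We denote by $\fl$ the ramified prime above $7$.
\end{definition}

\begin{thmx}\label{B}
Let $K$ be a suitable $S_n$-field. Then $E_d$ has a simple jump over $K$ for infinitely many admissible $d$.
\end{thmx}

\begin{remark}
Suitable $S_5$-fields form a positive proportion of all quintic fields ordered by discriminant \cite{Bha}. For $n\ge11$, we know of no earlier result giving a rational elliptic curve with a new point over every $S_n$-field in a class defined by finitely many local conditions.
\end{remark}

\subsection{Overview of the proof}
Both theorems follow from a criterion that involves only quadratic extensions of $K$. For an odd prime $q$, let $u_q\in\Z$ be a non-residue modulo $q$.

\begin{definition}\label{selmer}
Let $K$ be suitable, fix $\p$ as in (1), and let $d$ be admissible and prime to the discriminant of $K$. The group $\Sel(d)$ consists of the $\alpha\in K^\times/K^{\times2}$ such that
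\begin{itemize}
\item $\alpha$ is a square in $K_\p$;
\item $\alpha\in\{1,-7\}$ in $K_v^\times/K_v^{\times2}$ for $v\mid7$, $v\ne\fl$;
\item $\alpha\in\{1,qu_q\}$ in $K_v^\times/K_v^{\times2}$ for $v\mid q\mid d$;
\item $K_v(\sqrt\alpha)/K_v$ is unramified for all other finite $v\ne\fl$.
\end{itemize}
\end{definition}

\begin{thmx}\label{C}
If $\Sel(d)=\{1,-7\}$, then $E_d$ has a simple jump over $K$.
\end{thmx}

\subsubsection{Theta measures.}
Central values of self-dual Hecke characters of $K(\sqrt{-7})$ are squares of periods of the Hilbert theta series. The symmetry $\xi\mapsto-\xi$ makes that series congruent modulo $2$ to its constant term. We interpolate the periods $2$-adically and use the congruence to evaluate the resulting measure at the character of $E_d$, which lies outside the range of interpolation. The leading term is a class number times a determinant of quadratic symbols (Theorem \ref{det}).

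Deducing non-vanishing from the parity of a theta period is an idea of Rodriguez Villegas \cite{RV}. The cup product device that produces the determinant is taken from Spie\ss\ and Dasgupta--Spie\ss\ \cite{DS}. Twists of $E$ over $\Q$ were studied by other $2$-adic methods in \cite{CLTZ}.

\subsubsection{Heegner points.}
A third measure, attached to a Shimura curve over $K$, has the logarithm of a Heegner point as a special value. Comparing interpolation formulas expresses it through two theta measures, and so the Heegner point has infinite order. This is the mechanism behind Rubin's formula \cite{Rub92}, in the form found by Bertolini--Darmon--Prasanna \cite{BDP}, with the geometry of Liu--Zhang--Zhang \cite{LZZ}. Congruences for such logarithms were applied to Goldfeld's conjecture by Kriz--Li \cite{KL}.

\subsubsection{Controlling the Selmer group.}
For Theorem \ref{B} we shrink $\Sel(d)$ one prime at a time, following Mazur--Rubin \cite{MR}, but using only rational primes. For Theorem \ref{A} we use the orbit count of Bhargava--Gross \cite{BG}, in the spirit of the class group computations of Ho--Shankar--Varma \cite{HSV} and Siad \cite{Sia}. To obtain a positive proportion from first moments, we let $2$ split completely and choose $\p$ after the field.

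\subsection{On the hypotheses}
The results fall short of the general conjecture in three ways. First, the curves have complex multiplication, and the congruence needs $2$ to split in the CM field. Second, the fields are totally real, because we use Shimura curves; so we say nothing about the quintic fields of \cite{FJ}. Third, the density in Theorem \ref{A} is by height and not by discriminant.

Ramification at $7$ cannot be avoided for these curves: without it the root number of $E_{d/K}$ is $+1$. Converse theorems over $\Q$ have recently been announced by OpenAI (see \cite{BT}). They do not cover the fields considered here, and we do not use them.

\subsubsection{Notation.}
We identify $\C$ with $\C_2$ by a fixed isomorphism. Let $\cO\subset\C_2$ be the valuation ring and $\m$ its maximal ideal, and normalize the valuation by $\mathrm{val}(2)=1$. Note that $k\subset\Q_2$.

Until the end of Section \ref{comparison}, $K$, $\p$ and $d$ are as in Definition \ref{selmer}. Let $\tau:K\to\mathbb R$ be the unique embedding inducing $\p$. We set $M=Kk$ and let $\eta$ be the quadratic character of $M/K$. The primes above $2d$ split in $M$, the prime $\fl$ is inert, and the other primes above $7$ ramify. The only roots of unity in $M$ are $\pm1$, because $k$ is its only quadratic subfield and $K$ has an unramified prime above $7$.

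\section{Review of theta periods}

Let $T$ be the torus of norm one elements of $M$, let $U_v$ be the maximal compact subgroup of $T_v=T(K_v)$, and put $[T]=T(\A_K)/T(K)$. A character $\nu$ of $[T]$ gives a Hecke character $\tilde\nu(z)=\nu(z/\bar z)$ of $M$. A unitary Hecke character $\lambda$ of $M$ is \emph{symplectic} if its restriction to $\A_K^\times$ is $\eta$. We write $\lambda_E$ for the symplectic character with
\[
L(E_d/K,s)=L(\lambda_E,s-\tfrac12).
\]

\subsection{The Weil representation}
Let $e$ be the standard character of $\A_K/K$. An element $\delta\in M^\times$ with $\bar\delta=-\delta$ defines a symplectic form $\mathrm{Tr}_{M/K}(\delta x\bar y)$ on $M$. A symplectic basis then gives an embedding $T\subset\mathrm{SL}_2$.

The Weil representation $\omega$ acts on the Schwartz space $\mathcal S(\A_K)$, with upper unipotent matrices acting through $e(bx^2)$. It carries the automorphic functional $\theta(\varphi)=\sum_{\xi\in K}\varphi(\xi)$. At finitely many places we may use the \emph{model} given by another local symplectic basis. This means that $\varphi_v$ stands for $\omega(g_v)\varphi_v$, where $g_v$ lifts the change of basis.

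A symplectic character $\lambda$ splits the metaplectic cover over $T(\A_K)$. We obtain a representation $\omega_\lambda$ for which $\theta$ is $T(K)$-invariant, and $\omega_{\lambda\tilde\nu}=\omega_\lambda\otimes\nu$. Put
\[
P_\lambda(\varphi)=\int_{[T]}\theta(\omega_\lambda(t)\varphi)\,dt.
\]
We use the following results of Harris--Kudla--Sweet \cite{HKS} and Yang \cite{Y97,Y98}.

\begin{itemize}
\item[(W1)] If $v$ splits in $M$, a basis of eigenvectors of $T_v$ gives an \emph{eigenline model}. In it, for one of the two places $w\mid v$,
\[
\omega_\lambda(t)\varphi(x)=\lambda_w(t_w)|t_w|^{1/2}\varphi(t_wx).
\]
\item[(W2)] If $v$ does not split, then $\omega_\lambda|_{T_v}$ is a multiplicity-free sum of characters. Each character occurs for exactly one of the two classes of $\delta$ modulo norms. The class for which the trivial character occurs is called \emph{distinguished}.

If $v$ is real and $\lambda_v(z)=(z/|z|)^{\pm(2j+1)}$, the two signs give the two distinguished classes. The fixed vector is the $j$-th Hermite function, in a model where $T_v=\mathrm{SO}(2)$.
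\item[(W3)] The distinguished classes come from a global $\delta$ if and only if $\lambda$ has root number $+1$.
\item[(W4)] For pure tensors, and a constant $C\neq0$ independent of $\lambda$,
\begin{gather*}
P_\lambda(\varphi)\overline{P_\lambda(\varphi')}=C\,L(\lambda,\tfrac12)\prod_vZ_v(\varphi_v,\varphi'_v),\\
Z_v(\varphi_v,\varphi_v')=\frac{L(\eta_v,1)}{L(\lambda_v,\frac12)}\int_{T_v}\langle\omega_\lambda(t)\varphi_v,\varphi'_v\rangle\,dt.
\end{gather*}
Archimedean $L$-factors are omitted throughout.
\end{itemize}

At a split place the last integral is a product of two Tate integrals. So if $\lambda$ is twisted by $\tilde\nu$, with $\nu_v$ unramified, then $Z_v$ is a Laurent polynomial in the value of $\nu_v$ at a uniformizer.

\begin{lemma}\label{square}
Use an eigenline model at $\p$, with place $w$ as in (W1). There are antilinear operators $J_v$, a constant $C\ne0$ and an element $a\in\Q_2^\times$, all independent of $\lambda$, with the following property. If $\lambda_w$ is ramified and $\varphi$ is a pure tensor with $\varphi_\p=\lambda_w^{-1}\one_{\Z_2^\times}$, then
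\[
P_\lambda(\varphi)^2=C\lambda_w(a)\,\epsilon(\lambda_w)\,L(\lambda,\tfrac12)\prod_{v\ne\p}Z_v(\varphi_v,J_v\varphi_v),
\]
where $\epsilon(\lambda_w)=\epsilon(\lambda_w,\frac12,e_\p)$.
\end{lemma}

\begin{proof}
Let $J=\otimes J_v$ be complex conjugation of functions in the model given by $M=K\oplus K\sqrt{-7}$. Then $\theta(J\varphi)=\overline{\theta(\varphi)}$. The operator $J$ implements the antisymplectic map $x\mapsto\bar x$ of $M$. Hence $J\omega_\lambda(t)J^{-1}=c(t)\omega_\lambda(t^{-1})$ for a character $c$ of $[T]$.

At a split place the map $x\mapsto\bar x$ exchanges the eigenlines. So in an eigenline model, $J_v\varphi(x)$ is a constant times $\overline{\hat\varphi(a_vx)}$ for some $a_v$. By (W1), $c$ is trivial at all split places, and therefore $c=1$.

It follows that $\overline{P_\lambda(J\varphi)}=P_\lambda(\varphi)$, and we apply (W4) with $\varphi'=J\varphi$. The factor at $\p$ is a constant times
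\[
\int\varphi_\p(x)\lambda_w(x)|x|^{1/2}d^\times x\cdot\int\hat\varphi_\p(a_\p x)\lambda_w^{-1}(x)|x|^{1/2}d^\times x.
\]
By Tate's functional equation this is a constant times $\lambda_w(a_\p)\epsilon(\lambda_w)$.
\end{proof}

\subsection{Local test vectors}
A function is \emph{primitive} if it is $\cO$-valued and non-zero modulo $\m$. The quotient of $T_\fl$ by its pro-$7$ subgroup is $\mu_8\subset\F_{49}^\times$.

\begin{lemma}\label{vectors}
Suppose that $\delta$ is distinguished for $\lambda_E$ at every non-split finite place, and let $T$ act through $\omega_{\lambda_E}$.
\begin{itemize}
\item[(a)] For finite $v\nmid2d\fl$ there is a model in which $U_v$ fixes $\one_{\cO_v}$.
\item[(b)] At $\fl$ there is a model containing an odd primitive function $\varphi^-$ fixed by $T_\fl$, and an even primitive function $\varphi^+$ on which $T_\fl$ acts by a faithful character $\zeta$ of $\mu_8$, such that
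\[
\varphi^+\equiv\varphi^-\pmod\m,\qquad \mathrm{val}\,\varphi^+(0)=\tfrac34.
\]
\end{itemize}
\end{lemma}

\begin{proof}
At the non-split places, $\lambda_E$ is at most tamely ramified. Its splitting therefore agrees with the canonical one on the pro-$p$ subgroup of $T_v$, where $p$ is the residue characteristic.

(a) At split places use (W1). At an inert place $v\neq\fl$ the character is unramified. The distinguished class is then the one admitting a self-dual $\cO_M$-lattice, and the vector attached to that lattice is fixed.

At a ramified place both classes admit such a lattice. The group $T_v$ acts on the two lattice vectors through its quotient of order $2$. By (W2) the two characters differ, so the character is trivial for the distinguished class. In each case we take a basis adapted to the lattice.

(b) On units, $\lambda_{E,\fl}$ is the quadratic character of $\F_{49}^\times$. So it is the unramified symplectic character twisted by $\tilde\beta$, where $\beta$ is the quadratic character of $\mu_8$. In particular, $\beta$ occurs for the class of $\delta$ admitting a self-dual $\cO_M$-lattice.

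For the other class there is an $\cO_M$-lattice $L$ with $L^\perp/L\cong\F_{49}$. In an adapted model, the $L$-invariant vectors are the functions on $\F_7$. On them $T_\fl$ acts through the Weil representation of $\mathrm{SL}_2(\F_7)\supset\mu_8$, up to a character of $\mu_8$. By (W2), the characters that occur are the seven characters other than $\beta$. So this class is the distinguished one.

The element $-1$ acts as $\varphi(x)\mapsto\pm\varphi(-x)$. Four of the seven characters are faithful, and the even functions form a space of dimension four. Hence the even functions carry the faithful characters, and the fixed vector is odd. Choose a primitive fixed vector $\varphi^-$ and a primitive even eigenvector $\varphi^+$.

The Weil representation of $\mathrm{SL}_2(\F_7)$ is defined over the unramified ring $R=\Z_2[\mu_7]$, and in it $-1$ acts on even functions as $-1$. Let $g$ generate $\mu_8$. The even $R$-valued functions form a free module $N$ of rank one over the discrete valuation ring $R[g]/(g^4+1)$. Thus $g$ has a single eigenline in $N\otimes\cO/\m$. The reductions of $\varphi^+$ and $\varphi^-$ are both even and lie on that line. After scaling, they agree.

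The standard generators of $\mathrm{SL}_2(\F_7)$ send the functional $\varphi\mapsto\varphi(0)$ to $\pm\varphi(0)$ or to $\pm(-7)^{-1/2}\sum_x\varphi(x)$. So on $N/2N$ this functional is non-zero and invariant. It therefore equals $(g-1)^3\ell$ for a generator $\ell$ of the dual module. Since $\varphi^+$ is a primitive eigenvector, $\ell(\varphi^+)$ is a unit. Its eigenvalue is a primitive eighth root of unity, whence $\mathrm{val}\,\varphi^+(0)=3/4$.
\end{proof}

\section{Theta measures}

\subsection{The basic congruence}
We say that $\delta$ is \emph{ordinary} if no $2$-adic place of $M$ is induced by embeddings from both $\{\sigma:\mathrm{Im}\,\sigma(\delta)>0\}$ and its complement. At infinity we use the models of (W2). Let $\varphi_\infty$ be the Gaussian, and put $\varphi'_\infty=x_\tau\varphi_\infty$.

\begin{proposition}\label{congruence}
Let $\delta$ be ordinary, and fix models at the odd places. There are eigenline models at the places above $2$, and a constant $\Omega_0\ne0$, such that $D(\varphi)=\Omega_0^{-1}\theta(\varphi_\infty\otimes\varphi)$ has the following properties for $\varphi\in\mathcal S(\A_{K,f})$ supported on the $2$-integral adeles.
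\begin{itemize}
\item[(a)] If $\varphi$ is $\cO$-valued then $D(\varphi)\in\cO$. If it is also even, then
\[
D(\varphi)\equiv\varphi(0)\pmod{2\cO}.
\]
So $D$ extends, with the same properties, to functions that are merely continuous in $x_\p$.
\item[(b)] There is a symplectic character $\lambda$, unramified above $2$ and with $\omega_\lambda(T_\infty)$ fixing $\varphi_\infty$, such that
\[
P_\lambda\big(\varphi_\infty\otimes\one_{\Z_2^\times}\otimes\textstyle\bigotimes_{v\ne\p}\one_{\cO_v}\big)\ne0.
\]
\item[(c)] There is a constant $\Omega_1\ne0$ with $\theta(\varphi'_\infty\otimes\varphi)=\Omega_1D(x_\p\varphi)$.
\item[(d)] Let $w$ be the place attached by (W1) to the model at $\p$. If $\omega_\lambda(T_\infty)$ fixes $\varphi_\infty$, then $\gamma\in T(K)$ multiplies $\varphi'_\infty$ by $\gamma_w$.
\end{itemize}
\end{proposition}

\begin{proof}
The chosen models define an element $g$ of the adelic metaplectic group. The number $\theta(\varphi_\infty\otimes\varphi)$ is the value at $g$ of the Hilbert modular form
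\[
\theta_\varphi=\sum_{\xi\in K}\varphi(\xi)\,\mathbf q^{\xi^2}
\]
of parallel weight $1/2$. Let $\theta_0$ be the form for $\varphi^0=\one_{\widehat\cO_K}$. The product $\theta_\varphi\theta_0^7$ has parallel weight $4$. Because of the support of $\varphi$, it has level $\Gamma_1(2^m)\cap\Gamma(N)$ for some $m$ and some odd $N$.

The element $g$ defines an abelian variety with complex multiplication by $M$, together with a level structure. This variety has ordinary reduction, since $\delta$ is ordinary. At each $v\mid2$, one eigenline is the Tate module of the connected part of its $v$-divisible group. We order the eigenlines so that this line carries the $\Gamma_1$-structure. Then $g$ is a point of the Igusa tower.

We now use the $q$-expansion principle and the comparison of complex and $2$-adic values at CM points \cite{Katz,DR}. They give a ring homomorphism $\mathrm{ev}$ on $2$-adic modular forms, depending only on the $q$-expansion and sending $\cO$-integral expansions into $\cO$. The value at $g$ of a classical form of weight $\mathbf k$ is $\Omega^{\mathbf k}$ times its image under $\mathrm{ev}$, for a fixed tuple $\Omega$ of non-zero periods.

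Since $\theta_0\equiv1\pmod 2$, the number $\mathrm{ev}(\theta_0^8)$ is a unit. Take $\Omega_0=\theta_0(g)$. Then
\[
D(\varphi)=\mathrm{ev}(\theta_\varphi\theta_0^7)/\mathrm{ev}(\theta_0^8).
\]
For even $\varphi$, pairing $\xi$ with $-\xi$ gives $\theta_\varphi\theta_0^7\equiv\varphi(0)\theta_0^8\pmod2$. This proves (a).

The vector $\varphi_\infty'\otimes\varphi$ gives the holomorphic form $\sum\tau(\xi)\varphi(\xi)\mathbf q^{\xi^2}$, and $\tau(\xi)=\xi_\p$. Approximating $x_\p$ by locally constant functions proves (c).

For (b), start with any symplectic $\lambda$ fixing $\varphi_\infty$. The function $t\mapsto\theta(\omega_\lambda(t)(\varphi_\infty\otimes\varphi^0))$ is non-zero at $t=1$. After twisting $\lambda$ by a finite order character of $[T]$, we may therefore assume $P_\lambda(\varphi_\infty\otimes\varphi^0)\ne0$. By (W1) this forces $\lambda$ to be unramified above $2$. Again by (W1), replacing $\one_{\Z_2}$ by $\one_{\Z_2^\times}$ multiplies the period by $1-\lambda_w(2)2^{-1/2}$. This factor is non-zero because $\lambda$ is unitary.

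For (d), the scalar $c(\gamma)$ by which $\gamma$ acts on $\varphi'_\infty$ is given by an embedding of $M$ above $\tau$. So it is $\gamma_w^{\pm1}$, with a sign independent of $\gamma$. Take $\gamma\ne\pm1$ that is a unit above $2$. Invariance of $\theta$, together with (c) and (W1), gives
\[
c(\gamma)\,D\big(x_\p\cdot\omega_\lambda(\gamma)\varphi\big)=D(x_\p\varphi)=\gamma_w\,D\big(x_\p\cdot\omega_\lambda(\gamma)\varphi\big).
\]
By (b), the functional $\varphi\mapsto D(x_\p\varphi)$ is non-zero. Hence $c(\gamma)=\gamma_w$.
\end{proof}

\subsection{Construction}
The root number of $\lambda_E$ is $-1$. Indeed, by \cite{Roh96} the infinite places contribute $(-1)^n$, and the prime $\fl$ contributes $(\frac{-1}7)=-1$. The other primes above $7$ contribute $(\frac{-2}7)^{n-2}=(-1)^n$, and the primes above $d$ contribute $+1$.

Let $\upsilon$ be the character of $T_\infty$ such that twisting by $\tilde\upsilon$ inverts the component of $\lambda_E$ at $\tau$ and preserves its other archimedean components. From now on $w\mid\p$ denotes the place with
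\begin{equation}\label{w}
\upsilon(\gamma)=\gamma_w^{-1}\qquad\text{for }\gamma\in T(K).
\end{equation}
Put $U^\p=\prod_{v\nmid\p\infty}U_v$, and let $\mathcal G=T(\A_{K,f})/T(K)U^\p$. This is a profinite group.

\begin{definition}
Let $\mathfrak X$ be the set of characters $\vk$ of $[T]/U^\p$ with $\vk_\infty=\upsilon$. The \emph{avatar} of $\vk$ is the character $\hat\vk(t)=\vk(t)t_w^{-1}$ of $\mathcal G$.
\end{definition}

The set $\mathfrak X$ is non-empty, because $T(K)\cap U^\p U_\p=\{\pm1\}$. All its elements are ramified at $\p$, since $\vk_\p(-1)=-1$. The avatars form a coset of the group of finite order characters of $\mathcal G$. So a bounded measure on $\mathcal G$ is determined by its values on them.

We choose two symplectic forms. The distinguished classes of $\lambda_E\tilde\vk$ differ from those of $\lambda_E$ only at $\tau$. By (W3) they come from a global element $\delta_1$. Let $\delta_2$ be any element that is distinguished for $\lambda_E$ at the infinite places.

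The element $\delta_2$ is ordinary because its CM type is induced from $k$. So is $\delta_1$, because $\tau$ is the only embedding inducing $\p$. Let $D_1$ and $D_2$ be the functionals of Proposition \ref{congruence}. For $\delta_1$ we use the models of Lemma \ref{vectors}, and put
\[
\varphi_1=\varphi^-\otimes\textstyle\bigotimes_{v\ne\p,\fl}\one_{\cO_v}.
\]
For $\delta_2$, let $\lambda'$ be a character as in Proposition \ref{congruence}(b). It has the same infinity type as $\lambda_E$. Let $\varphi_2$ be the projection of $\bigotimes_{v\ne\p}\one_{\cO_v}$ to the $\omega_{\lambda'}(U^\p)$-invariants.

For $\delta_1$, the vectors $\varphi_\infty$ and $\varphi'_\infty$ are fixed under the splittings $\lambda_E\tilde\vk$ and $\lambda_E\tilde\vk^2$ respectively. For $\delta_2$, they are fixed under $\lambda'$ and $\lambda'\tilde\vk^{-1}$. By Proposition \ref{congruence}(d) and \eqref{w}, the place attached to the model at $\p$ is therefore $w$ for $\delta_1$ and $\bar w$ for $\delta_2$.

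For a continuous character $\nu$ of $\mathcal G$, write $\nu_w$ for its component at $\p$ in the coordinate $t_w$, and put $\nu_{\bar w}=\nu_w^{-1}$. Set
\begin{align*}
\mu_1(\nu)&=\sum_t\nu(t)\,D_1\big(x^{-1}\nu_w^{-1}(x)\one_{\Z_2^\times}(x)\otimes\omega_{\lambda_E}(t)\varphi_1\big),\\
\mu_2(\nu)&=\sum_t\nu(t)^{-1}D_2\big(\nu_{\bar w}(x)\one_{\Z_2^\times}(x)\otimes\omega_{\lambda'}(t)\varphi_2\big).
\end{align*}
Here $t$ runs over representatives, trivial above $2$, of the finite group $\mathcal G/U_\p$. By Proposition \ref{congruence}(a), these formulas define bounded measures on $\mathcal G$.

\begin{proposition}\label{interpolation}
We have $\mu_2(1)\ne0$. Moreover, there are elements $Q_1,Q_2$ of the group algebra $\C_2[\mathcal G]$ such that for all $\vk\in\mathfrak X$,
\begin{align*}
\mu_1(\hat\vk)^2&=Q_1(\hat\vk)\,\epsilon\big((\lambda_E\tilde\vk)_w\big)\,L(\lambda_E\tilde\vk,\tfrac12),\\
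\mu_2(\hat\vk)^2&=Q_2(\hat\vk)\,\epsilon\big((\lambda'\tilde\vk^{-1})_{\bar w}\big)\,L(\lambda'\tilde\vk^{-1},\tfrac12).
\end{align*}
\end{proposition}

\begin{proof}
The first claim is Proposition \ref{congruence}(b). Up to constants independent of $\vk$, the values $\mu_1(\hat\vk)$ and $\mu_2(\hat\vk)$ are
\[
P_{\lambda_E\tilde\vk}\big(\varphi_\infty\otimes\tilde\vk_w^{-1}\one_{\Z_2^\times}\otimes\varphi_1\big)
\quad\text{and}\quad
P_{\lambda'\tilde\vk^{-1}}\big(\varphi'_\infty\otimes\tilde\vk_{\bar w}\one_{\Z_2^\times}\otimes\varphi_2\big).
\]
For the second we used Proposition \ref{congruence}(c). Now apply Lemma \ref{square}. The factors at non-split places do not depend on $\vk$. The factors at split places other than $\p$, and the value of the local character at $a$, are linear combinations of values of $\hat\vk$.
\end{proof}

\subsection{Specialization at the trivial character}

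\begin{theorem}\label{det}
If $\Sel(d)=\{1,-7\}$, then $\mu_1(1)\ne0$.
\end{theorem}

\begin{proof}
Let $S$ consist of $\p$ and the places above $d$, and put $r=|S|$. Let $\Gamma\subset T(K)$ be the group of elements lying in $U_v$ for all finite $v\notin S$. Then $\Gamma=\{\pm1\}\times\Gamma_0$, where $\Gamma_0$ is free with a basis $\gamma_1,\dots,\gamma_r$. Let $h$ be the order of the class group
\[
C_S=T(\A_{K,f})\big/T(K)\textstyle\prod_{v\in S}T_v\prod_{v\notin S}U_v.
\]

\emph{Step 1: an invariant functional.}
Let $t\in T(\A_{K,f})$ act on functions by $t_w\,\omega_{\lambda_E}(t)$. This is $\hat\vk(t)^{-1}\omega_{\lambda_E\tilde\vk}(t)$, so $D_1$ is $T(K)$-invariant. For $v$ split, identify $T_v$ with $K_v^\times$ as in (W1). The action then has the form
\[
(t\varphi)(x)=\xi_v(t)\varphi(tx)
\]
for a character $\xi_v:K_v^\times\to\Q_2^\times$. For odd $v$ the values of $\xi_v$ are $2$-adic units.

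The same is true at $\p$. To see this, take $\gamma\in\Gamma$ with $\gamma_w\notin\Z_2$, and let $\varphi=\varphi^+\otimes\bigotimes_{v\ne\fl}\one_{\cO_v}$. By Proposition \ref{congruence}(a), the equal numbers $D_1(\varphi)$ and $D_1(\gamma\varphi)$ have valuations $\frac34$ and $\frac34+\mathrm{val}\,\xi_\p(\gamma)$.

Choose representatives $t_i$ of $C_S$ supported at odd split places outside $S$. We may assume that eigenline models are used at those places. For a function $\varphi$ on $K_\fl\times\prod_{v\in S}K_v$, put
\[
D_S(\varphi)=\sum_iD_1\big(\varphi\otimes t_i\textstyle\bigotimes_{v\notin S,\,v\ne\fl}\one_{\cO_v}\big).
\]
This functional is $\Gamma$-invariant. There is a constant $c\equiv h\pmod 2$ such that
\begin{equation}\label{DS}
D_S(\varphi)\equiv c\,\varphi(0)\pmod{2\cO}\qquad\text{for even $\cO$-valued }\varphi.
\end{equation}
When $\varphi$ is supported on $x_\p\in\Z_2$, this is Proposition \ref{congruence}(a). In general, translate the support by an element of $\Gamma$ close to $1$ at $\fl$, and use $\xi_v\equiv1\pmod2$.

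By \eqref{DS}, the functional $D^+(\varphi)=\frac12\big(D_S(\varphi)-c\varphi(0)\big)$ is $\cO$-valued on even $\cO$-valued functions. By linearity, $D^+(\varphi)$ modulo $\m$ depends only on $\varphi$ modulo $\m$.

\emph{Step 2: the period as a cup product.}
Let $\mathscr F$ be a fundamental domain for $\Gamma_0$ on $\prod_{v\in S}K_v^\times$ that is stable under the local units. Put $\xi=\prod_{v\in S}\xi_v$. Regrouping the sum that defines $\mu_1(1)$ gives
\[
\mu_1(1)=D_S(\varphi^-\otimes\xi^{-1}\one_{\mathscr F}).
\]
For $v\in S$, define a cocycle of $T_v$ with values in $C_c(K_v^\times)$ by
\[
y_v(t)=(t-1)(\xi_v^{-1}\one_{\cO_v}).
\]
The cap product of $\bigcup_{v\in S}y_v$ with the fundamental class of $\Gamma_0$ is $\pm\xi^{-1}\one_{\mathscr F}$ in the coinvariants. Indeed, after multiplication by $\xi$, the cup product is the standard generator of $H^r(\Z^r,\Z[\Z^r])$. Restriction to the finite index subgroup $\Gamma_0$ corresponds, under duality, to summing over cosets.

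For $v\mid d$, put
\[
z_v(t)=(t-1)\big(\tfrac12(\xi_v^{-1}-1)\one_{\cO_v}\big).
\]
Near $0$ this function is constant, equal to $\frac12(1-\xi_v(t))$. It is even, since $\xi_v(-1)=1$. So $z_v$ is a cocycle with values in the even $\Z_2$-valued Schwartz functions on $K_v$. Moreover, $y_v-2z_v$ is the coboundary of $\one_{\cO_v}$.

Let $Z_j$ be the alternating sum of the values of $\bigcup_{v\mid d}z_v$ on all orderings of the $\gamma_i$ with $i\ne j$. If $d=1$, put $Z_1=1$. The cocycle condition reads
\begin{equation}\label{koszul}
\sum_j(-1)^j(\gamma_j-1)Z_j=0.
\end{equation}
Expanding the cap product along its factor at $\p$, we obtain
\[
\mu_1(1)=\pm2^{r-1}D_S(\varphi^-\otimes\Xi),\qquad \Xi=\sum_j(-1)^jy_\p(\gamma_j)\otimes\gamma_jZ_j.
\]
The function $\Xi$ is odd because $\xi_\p(-1)=-1$. So $\varphi^-\otimes\Xi$ is even and vanishes at $0$, and
\[
\mu_1(1)=\pm2^rD^+(\varphi^-\otimes\Xi).
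\]

\emph{Step 3: replacing odd functions by even ones.}
By \eqref{koszul},
\[
\Xi':=\sum_j(-1)^j(\gamma_j-1)(\one_{\Z_2}\otimes Z_j)=\sum_j(-1)^j(\gamma_j-1)\one_{\Z_2}\otimes\gamma_jZ_j.
\]
This function is even and congruent to $\Xi$ modulo $2$. In particular $\Xi'(0)\in2\Z_2$. We also have $\varphi^+\equiv\varphi^-\pmod\m$ and $\varphi^+(0)\in\m$. Therefore
\[
D^+(\varphi^-\otimes\Xi)\equiv D^+(\varphi^+\otimes\Xi')\equiv\tfrac12D_S(\varphi^+\otimes\Xi')\pmod\m.
\]
By $\Gamma$-invariance, and then \eqref{DS},
\begin{align*}
D_S(\varphi^+\otimes\Xi')&=\sum_j(-1)^j\big(\zeta(\gamma_j)^{-1}-1\big)D_S(\varphi^+\otimes\one_{\Z_2}\otimes Z_j)\\
&\equiv c\,\varphi^+(0)\sum_j(-1)^j\big(\zeta(\gamma_j)^{-1}-1\big)Z_j(0)\pmod{2\m}.
\end{align*}
Let $b_\fl:T_\fl\to\F_2$ be the non-trivial homomorphism. For $v\mid d$, let $b_v:T_v\to\F_2$ be $\frac12(1-\xi_v)$ modulo $2$.

A primitive eighth root of unity differs from $1$ by an element of valuation $\frac14$, and $\mathrm{val}\,\varphi^+(0)=\frac34$. Hence, for a fixed unit $u$,
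\[
\tfrac12\varphi^+(0)\big(\zeta(\gamma)^{-1}-1\big)\equiv u\,b_\fl(\gamma)\pmod\m.
\]
Also, $Z_j(0)$ is congruent modulo $2$ to the minor $\det(b_v(\gamma_i))_{v\mid d,\,i\ne j}$. We conclude that
\begin{equation}\label{formula}
2^{-r}\mu_1(1)\equiv u\cdot h\cdot\det\big(b_v(\gamma_j)\big)_{v\mid d\fl,\ 1\le j\le r}\pmod\m.
\end{equation}

\emph{Step 4: the right-hand side of \eqref{formula} is non-zero.}
Suppose that it vanishes. We claim that there is a non-trivial character $[T]\to\F_2$ which is trivial on $T_\p$, lies in $\{0,b_v\}$ for $v\mid d\fl$, and is trivial on $U_v$ at the other places.

If $h$ is even, take a quadratic character of $C_S$. If $h$ is odd, then a non-trivial sum of the $b_v$ vanishes on $\Gamma_0$. It vanishes on $\Gamma$, because $b_v(-1)=0$ for all $v$. So it defines a quadratic character of a subgroup of odd index $h$ in $[T]$, and this character extends to $[T]$.

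By class field theory, the associated Hecke character of $M$ is the restriction of the character of some extension $K(\sqrt\alpha)$, with $\alpha\notin\{1,-7\}$. At a non-split place, triviality on $T_v$ means that $\alpha\in\{1,-7\}$ locally.

For $v\mid q\mid d$, the congruences $\psi(\mathfrak q)\equiv-1$ and $q\equiv1\pmod4$ show that $b_v$ is the Hilbert symbol with $du_q$. This is also the Hilbert symbol with $qu_q$, since $d/q$ is a square modulo $q$. Thus $\alpha\in\Sel(d)$, a contradiction.
\end{proof}

\section{A $2$-adic Waldspurger formula}

The character $\lambda'/\lambda_E$ has finite order and is trivial on $\A_K^\times$. By Tate's lifting theorem it equals $\chi^c/\chi$ for a finite order Hecke character $\chi$ of $M$, where $\chi^c(z)=\chi(\bar z)$. Since $\lambda'/\lambda_E$ is unramified at $\p$, twisting $\chi$ by a Dirichlet character makes it unramified at $\p$ too.

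Let $\pi$ be the automorphic induction of $\lambda_E\chi^{-1}$ to $\mathrm{GL}_2(\A_K)$. It is cuspidal of parallel weight two and unramified at $\p$. Its central character $\omega_\pi$ is the restriction of $\chi^{-1}$. For $\vk\in\mathfrak X\cup\{1\}$,
\begin{equation}\label{factor}
L(\pi_M\otimes\chi\tilde\vk,s)=L(\lambda_E\tilde\vk,s)\,L(\lambda'\tilde\vk^{-1},s).
\end{equation}
By (W4) and the choice of $\lambda'$, we have $L(\lambda',\frac12)\ne0$. So the root number of \eqref{factor} for $\vk=1$ is $-1$.

\begin{proposition}\label{heegner}
There are a bounded measure $\mu$ on $\mathcal G$ and an element $Q\in\C_2[\mathcal G]$, with $Q(1)\ne0$, such that:
\begin{itemize}
\item[(a)] for all $\vk\in\mathfrak X$,
\[
\mu(\hat\vk)^2=Q(\hat\vk)\,\epsilon\big((\lambda_E\tilde\vk)_w\big)\,\epsilon\big((\lambda'\tilde\vk^{-1})_{\bar w}\big)\,L(\pi_M\otimes\chi\tilde\vk,\tfrac12);
\]
\item[(b)] if $\mu(1)\ne0$, then $L'(\pi_M\otimes\chi,\frac12)\ne0$.
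\end{itemize}
\end{proposition}

The rest of this section proves the proposition.

\subsection{Serre--Tate coordinates}
Let $X$ be the Shimura curve over $K$, at infinite level, attached to $(\pi,\chi)$ in \cite[\S1.3]{YZZ}. At $\tau$ it is uniformized by a quaternion algebra $B\supset M$. This algebra is split at $\tau$ and at the places split in $M$, and ramified at the other real places. At every finite place, the transfer $\pi^B_v$ has a non-zero $(M_v^\times,\chi_v^{-1})$-equivariant functional.

The group $M^\times$ has two fixed points in $\C\smallsetminus\mathbb R$. Choose the one, $z_0$, at which holomorphic differentials correspond to automorphic forms with $M_\infty^\times$-character $\tilde\upsilon^{-1}$. Put $x=[z_0,1]\in X$. For such a form $F\in\pi^B$, let $\omega_F$ be the corresponding differential. Then $F(1)$ is the value of $\omega_F$ on a fixed tangent vector at $x$.

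Identify $B_\p$ with $\mathrm M_2(\Q_2)$ so that $M_\p$ is diagonal, and write $n(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. We use the following part of Serre--Tate theory for Shimura curves; see \cite{Car} and \cite[\S2]{LZZ}.

The curve $X/\mathrm{GL}_2(\Z_2)$ has good reduction at $\p$, and $x$ is the canonical lift of an ordinary point. Its residue disc is $\{|s-1|<1\}$, for a Serre--Tate coordinate $s$ with $s(x)=1$. For one of the two orderings of the diagonal entries, the points $x\,n(a)$ are the quasi-canonical lifts in this disc. We fix that ordering. The coordinate can then be normalized so that
\begin{equation}\label{ST}
s(y\,n(a))=e_\p(a)\,s(y)\qquad\text{for }a\in\Q_2,
\end{equation}
for $y$ in the formal neighbourhood of $x$ in $X$.

We check that the upper left entry corresponds to $w$. Let $\gamma\in M^\times$ be a unit at $\p$, and let $u$ be its upper left entry divided by its lower right entry. Right translation by the prime-to-$\p$ part of $\gamma$ sends $x\,n(a)$ to $x\,n(a/u)$ modulo $\mathrm{GL}_2(\Z_2)$. So it acts on the disc by $s\mapsto s^{1/u}$, and it multiplies the value at $x$ of a differential by $u^{-1}$. By automorphy, the same factor is $\tilde\upsilon(\gamma)$. Hence $u=(\gamma/\bar\gamma)_w$, by \eqref{w}.

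\subsection{The measure}
Let $F$ be spherical at $\p$. On the disc, $\omega_F=G_F(s)\,ds/s$ for a bounded power series $G_F$ in $s-1$. So $G_F(s)=\int_{\Z_2}s^y\,dm_F(y)$ for a bounded measure $m_F$.

By \eqref{ST}, we have $F(n(a))=\Omega\,G_F(e_\p(a))$ for a constant $\Omega\ne0$ independent of $F$ and $a$. For a locally constant function $\phi$ on $\Z_2$, let $F_\phi$ be obtained from $F$ by multiplying its Kirillov function at $\p$ by $\phi$. Fourier inversion gives
\begin{equation}\label{kirillov}
F_\phi(1)=\Omega\int\phi\,dm_F.
\end{equation}

Now fix a pure tensor $F$, spherical at $\p$, on which the local $\chi_v^{-1}$-equivariant functionals are non-zero for all finite $v\ne\p$. Let $V\subset\widehat\cO_M^\times$ be an open subgroup, maximal at $\p$, which fixes $F$ and on which $\chi$ is trivial. Define
\[
\mu(\nu)=\sum_t\chi(t)\,\nu(t/\bar t)\int_{\Z_2^\times}y^{-1}\nu_w^{-1}(y)\,dm_{\pi(t)F}(y).
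\]
Here $t$ runs over representatives, trivial at $\p$, of $\A_{M,f}^\times/M^\times\A_{K,f}^\times V$.

\subsubsection{Proof of (a).}
Put $\phi=\tilde\vk_w^{-1}\one_{\Z_2^\times}$. By \eqref{kirillov}, $\mu(\hat\vk)$ is a fixed non-zero constant times the toric period $\int F_\phi(t)\,\chi\tilde\vk(t)\,dt$.

Choose $j\in B^\times$ normalizing $M$ and inducing complex conjugation on it. Put $F'_\phi(g)=F_\phi(gj)\,\omega_\pi^{-1}(\mathrm{Nrd}\,g)$. This form lies in the contragredient representation, and its period against $(\chi\tilde\vk)^{-1}$ is the same number. By Waldspurger's formula \cite[Theorem 1.4]{YZZ}, $\mu(\hat\vk)^2$ is a fixed non-zero constant times $L(\pi_M\otimes\chi\tilde\vk,\frac12)$ times the product of the normalized local toric integrals of $(F_\phi,F'_\phi)$.

At non-split places these integrals are non-zero and independent of $\vk$. At a split place $v\ne\p$, the integral is a product of two normalized Hecke integrals. So it is a Laurent polynomial in the value of $\hat\vk$ at a uniformizer. It is non-zero at the trivial character, by the choice of $F$.

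At $\p$, the local functional equation shows that the integral is
\[
C\,\tilde\vk_w(b)\,\epsilon\big(\pi_\p\otimes(\chi\tilde\vk)_w,\tfrac12,e_\p\big),
\]
with $C\ne0$ and $b$ independent of $\vk$. The representation $\pi_\p\otimes(\chi\tilde\vk)_w$ is induced from the characters $(\lambda_E\tilde\vk)_w$ and $(\lambda'\tilde\vk^{-1})_{\bar w}$. This proves (a).

\subsubsection{Proof of (b).}
Let $\Phi$ be a primitive of $\omega_F$ on the disc. The two functions
\[
\int_{\Z_2^\times}y^{-1}s^y\,dm_F(y)\qquad\text{and}\qquad\tfrac12\big(\Phi(s)-\Phi(-s)\big)
\]
are both odd under $s\mapsto-s$ and have the same derivative. So they are equal.

Let $A$ be the abelian variety attached to $\pi$. Write $\omega_F=f^*\omega_A$, where $\omega_A$ is an eigendifferential and $f$ is a linear combination of modular parametrizations $X\to A$. Up to a constant, $\Phi=\log_{\omega_A}\circ f$. The point $s=-1$ is $x\,n(\frac12)$. Apply this to every $\pi(t)F$, and put $f_1(y)=f(y)-f(y\,n(\frac12))$. We find
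\[
2\mu(1)=\log_{\omega_A}\Big(\sum_tf_1(xt)\otimes\chi(t)\Big).
\]
The sum is a non-zero multiple of the $\chi$-Heegner point of $f_1$. If $\mu(1)\ne0$, that point is non-zero, and so it has non-zero height. The Gross--Zagier formula \cite[Theorem 1.2]{YZZ} then gives $L'(\pi_M\otimes\chi,\frac12)\ne0$.\qed

\section{Comparison}\label{comparison}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{interpolation}, Proposition \ref{heegner}(a) and \eqref{factor}, the identity
\[
Q_1Q_2\,\mu^2=Q\,\mu_1^2\,\mu_2^2
\]
holds at every avatar $\hat\vk$. It is therefore an identity in the convolution algebra of bounded measures on $\mathcal G$.

Evaluate it at the trivial character. The right-hand side is non-zero by Theorem \ref{det}, Proposition \ref{interpolation} and Proposition \ref{heegner}. So $\mu(1)\ne0$, and $L(\lambda_E,s)L(\lambda',s)$ has a simple zero at $s=\frac12$. Since $L(\lambda',\frac12)\ne0$, we obtain $\ran(E_d/K)=1$.

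The degree of $K$ is odd. By \cite[Theorem A]{Zha}, $E_d(K)$ has rank one and the Tate--Shafarevich group over $K$ is finite.

It follows that the Tate--Shafarevich group over $\Q$ is finite, and that $E_d(\Q)$ has rank at most one. The root number of $E_{d/\Q}$ is $+1$, so the rank is zero by the parity theorem \cite{DD}. Finally, a CM elliptic curve over $\Q$ with finite Mordell--Weil and Tate--Shafarevich groups has non-zero central value \cite[\S11]{Rub91}.
\end{proof}

\section{On the equivariant BSD-conjecture}

For a Selmer group $H\subset K^\times/K^{\times2}$ with local conditions $H_v$, let $H^*$ be the group defined by their annihilators under the Hilbert symbol. The Greenberg--Wiles formula reads
\begin{equation}\label{GW}
\dim H-\dim H^*=\sum_v(\dim H_v-1).
\end{equation}

\subsection{Varying the curve}
The group $\Sel(d)^*$ consists of the totally positive classes that
\begin{itemize}
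\item are squares at $\fl$ and lie in $\{1,7\}$ at the other places above $7$;
\item lie in $\{1,qu_q\}$ at the places above each $q\mid d$;
\item have even valuation at all other finite places except possibly $\p$.
\end{itemize}
It contains $7$. By \eqref{GW}, it has the same dimension as $\Sel(d)$.

\begin{lemma}\label{norms}
Modulo squares, the norm to $\Q$ maps $\Sel(d)$ into $\langle-7\rangle$ and $\Sel(d)^*$ into $\langle2,7\rangle$.
\end{lemma}

\begin{proof}
By the conditions on ramification and signs, the norm lies in the stated group times a product of primes $q\mid d$. Its class in $\Q_q^\times/\Q_q^{\times2}$ is therefore $1$ or $q$. The local condition at $q$ forces that class to be $1$ or $qu_q$. So no prime $q$ occurs.
\end{proof}

Suppose that $dq$ is admissible and that $q$ is unramified in $K$. Let $\Sel'$ be obtained from $\Sel(dq)$ by dropping the conditions above $q$. The prime $q$ is a square at all places above $14d$, so $q\in\Sel'$.

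\begin{lemma}\label{inert}
If $\Sel(d)=\{1,-7\}$ and $q$ is inert in $K$, then $\Sel(dq)=\{1,-7\}$.
\end{lemma}

\begin{proof}
We have $\Sel'=\langle-7,q\rangle$. Both $q$ and $-7q$ have class $q$ at the prime above $q$. This class differs from $qu_q$ because $n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $d$ be admissible and prime to the discriminant $\Delta$ of $K$. Whether $dq$ is admissible depends only on the Frobenius of $q$ in
\[
N=\Q\big(\mu_8,\ E[4],\ \sqrt{q'}\text{ for }q'\mid d\big).
\]
This field is a Galois $2$-extension of $\Q$, unramified outside $14d$. The required Frobenius class exists: take $q$ to be the norm of a degree one prime element of $k$ congruent to $-1$ modulo $8d$ and to $1$ modulo $\sqrt{-7}$.

We have $\Delta>0$, $\Delta\equiv1\pmod4$ and $\mathrm{ord}_7\Delta=1$. So the squarefree part of $\Delta$ has a prime factor not dividing $14d$. Hence $\sqrt\Delta\notin N$.

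Suppose that $\Sel(d)\ne\{1,-7\}$. We will find $q$ with $\Sel(dq)\subsetneq\Sel(d)$. Choose $\alpha\in\Sel(d)\smallsetminus\langle-7\rangle$ and $\beta\in\Sel(d)^*\smallsetminus\langle7\rangle$. Then $\beta\notin\langle2,7\rangle$, because $2$ has odd valuation at the primes above $2$ other than $\p$. By Lemma \ref{norms}, we can multiply $\alpha$ and $\beta$ by elements of $\langle-7\rangle$ and $\langle2,7\rangle$ to obtain non-squares $\alpha_0$ and $\beta_0$ of square norm.

Let $\widetilde K$ be the Galois closure of $K$. A non-square of $K$ with square norm remains a non-square in $\widetilde K$. Indeed, the only quadratic extension of $K$ inside $\widetilde K$ is $K(\sqrt\Delta)$, and $\Delta$ has non-square norm.

Let $L$ be obtained from $\widetilde K$ by adjoining the square roots of all conjugates of $\alpha_0$ and $\beta_0$. Then $\mathrm{Gal}(L/\widetilde K)$ embeds in two copies of the even weight submodule of $\F_2^n$. That $S_n$-module is irreducible and non-trivial. So the largest $2$-group quotient of $\mathrm{Gal}(L/\Q)$ is given by the sign, and $L\cap N=\Q$.

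Take $\sigma\in\mathrm{Gal}(L/K)$ whose image in $S_{n-1}$ is an $(n-1)$-cycle. Modify it by an element of $\mathrm{Gal}(L/\widetilde K)$ so that it negates $\sqrt{\alpha_0}$ and $\sqrt{\beta_0}$. This is possible because $\alpha_0\beta_0$ is either a square in $K$ or a non-square in $\widetilde K$.

By Chebotarev's theorem there is a prime $q$ with Frobenius $\sigma$ such that $dq$ is admissible. It has two prime factors $v_1$ and $v_2$ in $K$, of degrees $1$ and $n-1$. By Lemma \ref{norms}, every element of $\Sel(d)$ or $\Sel(d)^*$ has the same residue symbol at $v_1$ and $v_2$. In particular, $\alpha$ and $\beta$ are non-residues at both.

Hilbert reciprocity with $\beta$ shows that the valuations of an element of $\Sel'$ at $v_1$ and $v_2$ have the same parity. Thus $\Sel'=\Sel(d)\times\langle q\rangle$. For $q\alpha'$ to lie in $\Sel(dq)$, with $\alpha'\in\Sel(d)$, the class $\alpha'$ would have to be a non-residue at $v_1$ and a residue at $v_2$. This is impossible. So $\Sel(dq)\subset\Sel(d)$, and $\alpha\notin\Sel(dq)$.

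Starting from $d=1$, we reach an admissible $d$ with $\Sel(d)=\{1,-7\}$. Since $\widetilde K\cap N=\Q$, there are infinitely many primes $q$, inert in $K$, with $dq$ admissible. Lemma \ref{inert} and Theorem \ref{C} finish the proof.
\end{proof}

\subsection{Varying the field}
Fix an odd integer $n\ge5$ and an admissible $d$. Let $\mathcal F$ be the set of polynomials $f=x^n+c_2x^{n-2}+\dots+c_n\in\Z[x]$ such that:
\begin{itemize}
\item $f$ has $n$ real roots;
\item $f$ lies in a fixed small $2$-adic ball around $\prod_{|i|<n/2}(x-i)$, so that it splits over $\Q_2$;
\item $f$ lies in a fixed small $7$-adic ball around $(x^2-7)f_0$, where $f_0$ has trace zero and is irreducible modulo $7$;
\item $f$ is irreducible modulo every $q\mid d$;
\item $p^2\nmid\mathrm{disc}(f)$ for every odd prime $p$.
\end{itemize}

By \cite{BSW}, the upper density of monic polynomials whose discriminant is divisible by $p^2$ for some $p>P$ tends to $0$ as $P\to\infty$. Translating $x$ by integers gives the same statement for polynomials of trace zero. So the density of $\mathcal F$ is the product of its local densities, which is positive. By Hilbert's irreducibility theorem, $K=\Q[x]/(f)$ is a suitable $S_n$-field for $100\%$ of $f\in\mathcal F$.

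\subsubsection{Counting orbits.}
Let $F$ be a field of characteristic zero, and let $\alpha$ be a class of square norm in $(F[x]/f)^\times$ modulo squares. Call $\alpha$ \emph{split} if the quadratic form $y\mapsto\mathrm{Tr}(\alpha y^2/f'(x))$ is isometric to the form for $\alpha=1$.

By \cite{BG}, split classes correspond to the orbits of the split group $\mathrm{SO}_n(F)$ on traceless self-adjoint operators with characteristic polynomial $f$. The stabilizer has $2^{m-1}$ points over $F$, where $m$ is the number of irreducible factors of $f$.

\begin{theorem}[Bhargava--Gross]\label{BG}
For each place $v$ of $\Q$, let $W_v(f)$ be a set of split classes over $\Q_v$, locally constant in $f$. Assume that these classes are represented by $p$-integral operators, up to one fixed denominator. Assume also that $|W_v(f)|$ divided by the order of the stabilizer is at most $w_v$, where $w_v=1$ for almost all $v$.

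Then, over irreducible $f\in\mathcal F$, the upper average of the number of rational classes $\alpha\ne1$ lying in every $W_v(f)$ is at most $2\prod_vw_v$.
\end{theorem}

This is the upper bound proved in \cite[\S\S10--12]{BG}, where it is applied to the locally soluble classes. Its ingredients are the count of irreducible integral orbits with arbitrary local weights, the local mass formula, and the facts that $\mathrm{SO}_n$ has class number $1$ and Tamagawa number $2$. They use only the stated properties of $W_v$; compare \cite{Sia}.

\begin{lemma}\label{averages}
For $f\in\mathcal F$, let $Z_0$ be the group of totally positive classes in $K^\times/K^{\times2}$ of square norm that are squares above $7$ and have even valuation at all odd primes. Let $Y_0\subset Z_0$ be the subgroup of classes with even valuation also above $2$. Then the upper averages satisfy
\begin{align*}
\mathrm{Avg}(|Y_0|-1)&\le\tfrac12+2^{-(n+1)/2},\\
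\mathrm{Avg}(|Z_0|-1)&\le2^{n-2}\big(1+2^{-3(n-1)/2}\big).
\end{align*}
\end{lemma}

\begin{proof}
Take $W_\infty$ and $W_7$ to consist of the trivial class. Then $w_\infty=2^{1-n}$ and $w_7=\frac12$.

For other odd $p$, take the unit classes of square norm. The order $\Z_p[x]/(f)$ is maximal, and on it the corresponding forms are unimodular. So these classes are split and integral. There are $2^{m-1}$ of them, and so $w_p=1$.

By the product formula for Hasse invariants, every element of $Z_0$ is also split at $2$. We take $W_2$ to be the set of all split classes for $Z_0$, and the set of split unit classes for $Y_0$. Their denominators are bounded, by compactness.

Over $\Q_2$ the algebra is $\Q_2^n$. The split classes are the zeros of the Hasse invariant, normalized to vanish at $\alpha=1$. On classes of square norm this is a quadratic form over $\F_2$. Written additively, its polarization is
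\[
\sum_{i\ne j}(\alpha_i,\beta_j)=\sum_i(\alpha_i,\beta_i).
\]
Since $n$ is odd, this pairing has rank $3(n-1)$ on the $8^{n-1}$ classes of square norm. It has rank $n-1$ on the $4^{n-1}$ unit classes among them.

A quadratic form over $\F_2$ whose polarization has rank $2g$ vanishes on a proportion at most $\frac12(1+2^{-g})$ of the vectors. The stabilizer at $2$ has order $2^{n-1}$. Theorem \ref{BG} now gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Y$ be defined like $\Sel(1)$, but with the unramified condition at every prime above $2$. Let $Z\subset Y$ be the subgroup of classes that are squares at all $n$ primes above $2$. Both groups contain $-7$.

Taking norms gives $Y^*=\langle7\rangle\times Y_0$ and $Z^*=\langle2,7\rangle\times Z_0$. Here we use that there is only one prime above $7$ besides $\fl$, and that it has odd degree. By \eqref{GW},
\[
|Y|=4\,|Y_0|,\qquad |Z|=2^{3-n}|Z_0|.
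\]
The proportion of $f\in\mathcal F$ with $|Y|>4$ is at most the average of $|Y_0|-1$. The proportion with $|Z|>2$ is at most the average of $\frac12|Z|-1$. By Lemma \ref{averages}, the sum of these proportions is at most
\[
\tfrac12+2^{-(n+1)/2}+2^{2-n}+2^{-3(n-1)/2}\le\tfrac{49}{64}.
\]

For the remaining $f$, we have $Y=\langle-7,\alpha\rangle$, where $\alpha$ is a non-square at some prime $\p\mid2$. With this choice of $\p$, $\Sel(1)=\{1,-7\}$. The primes dividing $d$ are inert in $K$, so Lemma \ref{inert} gives $\Sel(d)=\{1,-7\}$. By Theorem \ref{C}, $E_d$ has a simple jump over $K$ for a subset of $\mathcal F$ of lower relative density at least $15/64$.

It remains to count fields. We have found $\gg H^{(n+2)(n-1)/2}$ polynomials of height at most $H$. Their fields have discriminant $O(H^{n(n-1)})$. After discarding a small proportion, we may assume that $\mathrm{disc}(f)\gg H^{n(n-1)}$.

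Let $\vartheta$ be a root of such an $f$. The vectors $\vartheta^i/H^i$, for $0\le i<n$, form a bounded basis of $K\otimes\mathbb R$ with determinant $\gg1$. The index of $\Z[\vartheta]$ in $\cO_K$ is a fixed power of $2$. So for large $H$, an element of $\cO_K$ of size $O(H)$ has the form $a_0+a_1\vartheta$, with $O(1)$ possibilities for $a_1$. If it has trace zero, then $a_0=0$.

Each field therefore arises from $O(1)$ of our polynomials. This gives $\gg X^{(n+2)/2n}$ fields of discriminant at most $X$.
\end{proof}

\end{document}
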